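\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\bbr}{{\mathbb R}}
\newcommand{\bbz}{{\mathbb Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\BX}{{\bf X}}
\newcommand{\one}{{\bf 1}}
\def\cadlag{c\`adl\`ag}

\begin{document}

\title[Densities of the supremum location]{Densities of the supremum
location of stationary processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{stationary process, supremum location, total variation,
periodic process, random rounding}

\begin{abstract}
Samorodnitsky and Shen determined which functions can be the density
of the supremum location of a continuous stationary process whose
supremum is attained once and whose local maxima occur at a finite
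rate. We give a short, self-contained proof of both directions of their
theorem. Necessity follows by counting local maxima. For sufficiency we
write down the required process explicitly in terms of two uniform
random variables, with no approximation argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a stationary process $\BX=(X(t),\,t\in\bbr)$ with continuous
paths, and the point of $[0,T]$ at which it is largest. Assuming that
this point is unique and that local maxima occur at a finite rate,
\citet[Theorem 3.1]{ss2012} found all the densities that its law can
have on $(0,T)$. Their proof is spread over two papers. The necessary
conditions come from \cite{ss2013a}, where the regularity and the
variation of the density are extracted from inequalities between the
laws on nested intervals. For the converse, step densities are realized
by periodic paths, built case by case from four kinds of blocks. A
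general density is then approximated by step densities. One needs
uniform estimates on the paths, a weakly convergent subsequence, and
separate arguments that each of the two assumptions survives in the
limit.

Several ingredients of a different approach appear in later work. The
convex structure of the variation constraint was studied by
\cite{ss2013b}. Building on \cite{shen2016}, \cite{ssw2019} and
\cite{lss2018} expressed the law of a random location through the
distances from a point to the nearest better points on its two sides;
for Brownian local maxima such distances were studied by
\cite{leuridan2010}. \cite{lss2018} recover the variation constraint in
this way, by computing a distributional derivative. \cite{ssw2019}
describe the laws arising from processes of period 1 in terms of
mixtures of laws with integer valued densities, and realize a subclass
of them by the supremum location. We are not aware, however, of a second
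complete proof of the theorem.

The purpose of this paper is to give a short one. We borrow the two
distances and the idea of mixing periodic processes from the papers just
cited. The uniformly shifted path whose local maxima first descend and
then ascend, and the terms ``base'' and ``central'', come from
\cite{ss2012}. The savings have two sources. First, the variation
constraint is reduced to the fact that any two local maxima of one kind
are separated by a local maximum of another kind. Second, we split the
target density into two monotone parts and round them at random. The
rounding has no bias and can be fed into a single formula for the path,
so the target is attained exactly and no limit of processes is needed.

Section \ref{sec:prelim} contains the assumptions and two elementary
lemmas, and the theorem is stated and proved in Section \ref{sec:main}.
No result of the cited papers is assumed. The separate limit theorem of
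\cite{ss2012} for long intervals is not discussed.

\section{Preliminaries}\label{sec:prelim}

Throughout, $T>0$ is fixed and $\BX$ is stationary with continuous
paths. A {\it window} is an interval $[s,s+T]$; it is {\it rational} if
$s$ is rational. A {\it maximizer} of a compact interval is a point of
it at which the path attains its maximum over that interval. We write
$\tau_{\BX,T}$ for the leftmost maximizer of $[0,T]$. The assumptions of
\cite{ss2012} are the following.

\medskip\noindent
{\bf Assumption} U$_T$: \ With probability 1, the window $[0,T]$ has
only one maximizer.

\medskip\noindent
{\bf Assumption} L:
$$
K:=\lim_{\vep\downarrow0}\vep^{-1}
P\bigl(\text{$(0,\vep)$ contains a local maximum of $\BX$}\bigr)<\infty\,.
$$

A {\it peak} is a point of strict local maximum. We will apply
Assumption L only to peaks, and all local maxima of the paths we
construct are peaks. It therefore does not matter whether local maxima
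are understood in the strict or in the wide sense.

For $p\in\bbr$ let $J(p)$ be the largest interval containing $p$ on
which $X\leq X(p)$. It is closed, and we denote its ends by $p-l(p)$ and
$p+r(p)$, with $l(p),r(p)\in[0,\infty]$. For $0\leq t\leq T$,
\begin{equation}\label{e:maximizer}
\text{$p$ is a maximizer of $[p-t,p-t+T]$}
\iff l(p)\geq t,\ r(p)\geq T-t\,.
\end{equation}
Define a Borel measure on $[0,\infty]^2$, with coordinates $(l,r)$, by
$$
\nu(D)=E\,\#\bigl\{\text{peaks } p\in[0,1):\ (l(p),r(p))\in D\bigr\}\,.
$$
The count is measurable, because the peaks are exactly the points that
are the unique and interior maximizer of some interval with rational
ends, and $l,r$ are upper semicontinuous in the pair (path, point). By
stationarity, replacing $[0,1)$ by $[a,b)$ multiplies the expectation by
$b-a$.

The formula in the first lemma is a version of those in Section 3 of
\cite{ssw2019} and Section 3 of \cite{lss2018}. The finiteness argument
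is standard; compare Lemma 2.2 of \cite{ss2013a}.

\begin{lemma}\label{l:density}
Under Assumptions {\rm U}$_T$ and {\rm L} the measure $\nu$ is finite,
and on $(0,T)$ the law of $\tau_{\BX,T}$ has the density
$t\mapsto\nu(l\geq t,\ r\geq T-t)$.
\end{lemma}

\begin{proof}
Let $N_k$ be the number of intervals $[j/k,(j+1)/k)$, $0\leq j<k$, that
contain a peak. There are at most $\liminf_k N_k$ peaks in $[0,1)$. Each
of these intervals lies in an open interval of length $2/k$, so Fatou's
lemma bounds the mass of $\nu$ by $2K$.

A unique maximizer in the interior of a window is a peak. Hence, by
stationarity, Assumption U$_T$ and \eqref{e:maximizer}, for every
$s\in\bbr$ and Borel $A\subset(0,T)$,
$$
P(\tau_{\BX,T}\in A)=E\sum_{\text{peaks }p}
\one\bigl(p-s\in A,\ l(p)\geq p-s,\ r(p)\geq T-(p-s)\bigr)\,.
$$
Integrating over $s\in[0,1)$ and substituting $t=p-s$ in each term, we
get
$$
P(\tau_{\BX,T}\in A)=\int_A E\,\#\bigl\{\text{peaks }p\in[t,t+1):\
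l(p)\geq t,\ r(p)\geq T-t\bigr\}\,dt\,.
$$
The integrand is $\nu(l\geq t,\ r\geq T-t)$.
\end{proof}

The second lemma restates the variation constraint by means of the
Jordan decomposition. It is closely related to the description of
extreme points in \cite{ss2013b}. We write $TV(f)$ for the total
variation of $f$ on $(0,T)$. When it is finite, the limits $f(0+)$ and
$f(T-)$ exist and are finite.

\begin{lemma}\label{l:monotone}
A function $f:(0,T)\to[0,\infty)$ has bounded variation and satisfies
$TV(f)\leq f(0+)+f(T-)$ if and only if $f=g+h$, where $g$ and $h$ are
bounded and nonnegative, $g$ is nonincreasing and $h$ is nondecreasing.
\end{lemma}

\begin{proof}
For such a sum, $TV(f)\leq g(0+)+h(T-)\leq f(0+)+f(T-)$. Conversely, let
$V(t)$ be the variation of $f$ on $(0,t]$, and put
$$
g=\tfrac12\bigl(f+f(0+)-V\bigr)\,,\qquad
h=\tfrac12\bigl(f-f(0+)+V\bigr)\,.
$$
Then $h$ is nonnegative and nondecreasing, and $g$ is nonincreasing with
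$2g(T-)=f(T-)+f(0+)-TV(f)\geq0$. Both are bounded by $\sup f$.
\end{proof}

\section{Processes satisfying Assumptions U$_T$ and L}\label{sec:main}

We can now state and prove the characterization.

\begin{theorem}[Samorodnitsky and Shen]\label{t:main}
If a stationary process $\BX$ with continuous paths satisfies
Assumptions {\rm U}$_T$ and {\rm L}, then the law of $\tau_{\BX,T}$ is
absolutely continuous on $(0,T)$, with a \cadlag\ density $f$ such that
\begin{itemize}
\item[(a)] $f$ has bounded variation, and $TV(f)\leq f(0+)+f(T-)$;
\item[(b)] $\inf_{0<t<T}f(t)>0$;
\item[(c)] either $f\equiv1/T$ or $\int_0^Tf(t)\,dt<1$.
\end{itemize}
Conversely, every nonnegative \cadlag\ function $f$ with properties
{\rm (a)--(c)} is the density on $(0,T)$ of $\tau_{\BX,T}$ for some such
process $\BX$.
\end{theorem}

\begin{proof}[Proof of necessity]
After discarding a null set, every rational window has a unique
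maximizer and, by Lemma \ref{l:density}, every bounded interval contains
finitely many peaks. Call a point $p$
\begin{align*}
\text{\it base}\quad&\text{if } l(p)\geq T,\ r(p)\geq T\,,\\
\text{\it central}\quad&\text{if } l(p)<T,\ r(p)<T,\ l(p)+r(p)>T\,.
\end{align*}
A base point is an interior maximizer of a rational window, so it is a
peak. Let $\mu$ be the restriction of $\nu$ to $\{l+r>T\}$, and $|\mu|$
its mass. The rates of base and central peaks are
$B=\mu(l\geq T,\,r\geq T)$ and $C=\mu(l<T,\,r<T)$.

Changing the density in Lemma \ref{l:density} at countably many points,
we may take $f(t)=\nu(l>t,\ r\geq T-t)$. The two inequalities here
together imply $l+r>T$, and $l+r>T$ implies at least one of them.
Therefore
$$
f(t)=\mu(l>t)+\mu(r\geq T-t)-|\mu|\,.
$$
Since $\mu(l\geq T)+\mu(r\geq T)=B+|\mu|-C$, this reads
\begin{equation}\label{e:f}
f(t)=\mu(t<l<T)+\mu(T-t\leq r<T)+B-C\,,\qquad 0<t<T\,.
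\end{equation}
The first term is nonincreasing, the second is nondecreasing, and both
are bounded and right continuous. In particular, $f$ is \cadlag.

\medskip
{\bf Property (a).} By \eqref{e:f} and Lemma \ref{l:monotone} it
suffices to prove $C\leq B$. We show that {\it between any two central
peaks $p<q$ there is a base point}. Counting peaks in $[0,k)$ and taking
expectations then gives $kC\leq kB+1$ for every $k$, as required.

Suppose that $J(p)$ and $J(q)$ intersect. By symmetry we may assume
$X(q)\leq X(p)$, so that $J(q)\subset J(p)$. Since $J(q)$ is longer than
$T$ and $l(p),r(p)<T$, the point $p$ is interior to $J(q)$. Hence
$X(p)=X(q)$. Now $p$ and $q$ are interior points of $J(q)$ at distance
$q-p\leq r(p)<T$, so some rational window inside $J(q)$ contains them
both. That window has two maximizers, a contradiction.

Thus the compact intervals $J(p)$ and $J(q)$ are disjoint. By their
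maximality, the gap between them contains a point where $X>X(p)$ and a
point where $X>X(q)$. A maximizer $z$ of $[p-l(p),\,q+r(q)]$ therefore
lies in the gap. The interval $J(z)$ contains $J(p)$ on the left of $z$
and $J(q)$ on the right, and both are longer than $T$. So $z$ is a base
point.

\medskip
{\bf Property (b).} By its definition, $f\geq B$. Suppose that $B=0$, so
that a.s.\ there are no base points. Let $M(s)$ be the maximum of $X$
over $[s,s+T]$, and put $Y_k=\arctan M(kT)$, $k\in\bbz$. If
$Y_{k-1}\leq Y_k$ and $Y_{k+1}\leq Y_k$, then a maximizer of
$[kT,(k+1)T]$ is a base point. Hence, a.s.,
\begin{equation}\label{e:valley}
Y_{k-1}\leq Y_k\ \Longrightarrow\ Y_k<Y_{k+1}\qquad\text{for all $k$.}
\end{equation}
Such a sequence changes direction at most once, so
$\sum_k|Y_{k+1}-Y_k|\leq2\pi$. The terms of this sum have equal
expectations, so they all vanish a.s. This contradicts
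\eqref{e:valley}.

\medskip
{\bf Property (c).} If $\int_0^Tf=1$, then a.s.\ the maximizer of every
rational window is a peak. The continuous function $M$ then takes
finitely many values on the rationals of any bounded interval. So $M$ is
constant, and equals $\sup_{t\in\bbr}X(t)$. A peak with $l+r>T$ is a
maximizer of some window, so it attains this supremum and has
$l=r=\infty$. By \eqref{e:f}, $f$ is constant, and hence equal to $1/T$.
\end{proof}

\begin{proof}[Proof of sufficiency]
If $f\equiv1/T$, take $X(t)=\cos(2\pi(t+S)/T)$ with $S$ uniform on
$[0,T]$. From now on $\int_0^Tf<1$. We define a family of periodic
paths, find the supremum location for each of them, and then choose one
of them at random.

\medskip
{\bf Step 1. The path.} Let $n\geq1$, and let $H$ and $a_i,b_i$,
$0\leq i<n$, be nonnegative numbers with
\begin{equation}\label{e:admissible}
a_0+b_0\geq T\,,\qquad
d:=\frac1{2n}\Bigl(H-\sum_{i=0}^{n-1}(a_i+b_i)\Bigr)>0\,.
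\end{equation}
Put $p_0=q_0=0$. For $0\leq i<n$ put $p_{i+1}=p_i-a_i-d$,
$q_{i+1}=q_i+b_i+d$, and
\begin{equation}\label{e:path}
\begin{aligned}
x(p_i-y)&=id+\max(-y,\,y-a_i)\,,&& 0\leq y\leq a_i+d\,,\\
x(q_i+y)&=id+\max(-y,\,y-b_i)\,,&& 0\leq y\leq b_i+d\,.
\end{aligned}
\end{equation}
In words, as we move away from the origin, the path dips below each
level $id$ for a time $a_i$ (on the left) or $b_i$ (on the right), and
then climbs to the next level. Since $q_n-p_n=H$ and
$x(p_n)=x(q_n)=nd$, it extends to a continuous function of period $H$,
piecewise linear with slopes $\pm1$.

Call the points $p_i,q_i$, $0\leq i\leq n$, and their translates by
$H\bbz$ {\it nodes}. There are $2n$ nodes per period, at least $d$
apart. Between consecutive nodes $x$ is convex and has no flat pieces,
so every local maximum is a node, and is strict. By \eqref{e:path},
\begin{equation}\label{e:J}
J(p_i)=J(q_i)=[p_i-a_i,\,q_i+b_i]\ \text{ for $0\leq i<n$}\,,\qquad
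J(q_n)=\bbr\,,
\end{equation}
and by \eqref{e:admissible},
\begin{equation}\label{e:far}
q_i-p_i>T\ \text{ for $1\leq i\leq n$}\,.
\end{equation}

\medskip
{\bf Step 2. Its supremum location.} We first check that all but
countably many windows $[s,s+T]$ have a unique maximizer. Discard the
countably many $s$ for which, at one of the ends of the window, $x$ has
a corner or a value in $d\bbz$. If a remaining window has an interior
maximizer, then its maximum is $id$ for some $0\leq i\leq n$. All its
maximizers are then interior, and so are nodes of height $id$. For $i=n$
such nodes are at least $H>T$ apart. For $i<n$ the window lies, up to a
shift in $H\bbz$, in $J(q_i)$. The only nodes of height $id$ there are
$p_i$ and $q_i$, which are equal or more than $T$ apart. So the
maximizer is unique. The only other possible tie is between the two ends
of the window. It forces $x'(s)=-1$ and $x'(s+T)=1$, so $s$ is an
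isolated zero of $x(\cdot+T)-x(\cdot)$, and there are only countably
many of those.

Let $S$ be uniform on $[0,H]$. The process $X(t)=x(t+S)$ is stationary,
and we have shown that it satisfies Assumption U$_T$. It also satisfies
Assumption L: if $m\leq2n$ is the number of peaks per period, then
\begin{equation}\label{e:L}
P\bigl(\text{$(0,\vep)$ contains a local maximum of $\BX$}\bigr)
=\vep m/H\,,\qquad 0<\vep<d\,.
\end{equation}
By Lemma \ref{l:density}, a density of $\tau_{\BX,T}$ at $t\in(0,T)$ is
$1/H$ times the number of nodes in a period with $l\geq t$ and
$r\geq T-t$; such nodes are automatically peaks. By \eqref{e:J} and
\eqref{e:far}, for $0<i<n$ the node $p_i$ contributes $\one(t\leq a_i)$
and the node $q_i$ contributes $\one(T-t\leq b_i)$. The remaining nodes,
$q_n$ and $0$, contribute
$$
1+\one(t\leq a_0,\ T-t\leq b_0)=\one(t\leq a_0)+\one(T-t\leq b_0)\,,
$$
where the equality holds because $a_0+b_0\geq T$. The density is
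therefore
\begin{equation}\label{e:step}
\frac1H\sum_{i=0}^{n-1}\bigl(\one(t\leq a_i)+\one(T-t\leq b_i)\bigr)\,,
\qquad 0<t<T\,.
\end{equation}

\medskip
{\bf Step 3. The parameters.} Write $f=g+h$ as in Lemma
\ref{l:monotone}. Using (b) and $\int_0^Tf<1$, fix $H$ so large that
\begin{equation}\label{e:H}
H\inf f\geq2\,,\qquad H\Bigl(1-\int_0^Tf\Bigr)>2T\,,
\end{equation}
and fix an integer $n\geq H\sup f$. Let $U$ be uniform on $(0,1)$ and
independent of $S$. For $0\leq i<n$ set
$$
a_i=\int_0^T\one\bigl(Hg(t)>i+U\bigr)\,dt\,,\qquad
b_i=\int_0^T\one\bigl(Hh(t)>i+U\bigr)\,dt\,.
$$
Behind this choice is the standard random rounding
$R(y)=\sum_{i=0}^{n-1}\one(y>i+U)$, which satisfies
$$
R(y)\leq y+1\,,\qquad ER(y)=y\,,\qquad 0\leq y\leq n\,.
$$

At every $t$, one of $Hg(t)$ and $Hh(t)$ is at least $1$, and so exceeds
$U$. Thus $a_0+b_0\geq T$. Moreover,
$$
\sum_{i=0}^{n-1}(a_i+b_i)=\int_0^T\bigl(R(Hg(t))+R(Hh(t))\bigr)\,dt
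\leq H\int_0^Tf+2T<H\,.
$$
So \eqref{e:admissible} holds for every value of $U$, and $d$ is bounded
below by a positive constant.

Let $x_U$ be the corresponding path, and put $X(t)=x_U(t+S)$. This is
measurable in $(U,S)$, since the path depends continuously on the $a_i$
and $b_i$, which are monotone in $U$. Conditionally on $U$, Step 2
applies. Hence $\BX$ is stationary and satisfies Assumption U$_T$, and
by \eqref{e:L} it satisfies Assumption L with $K=Em/H\leq2n/H$.

Finally, since $g$ and $h$ are monotone, the sets $\{Hg>i+U\}$ and
$\{Hh>i+U\}$ are, up to endpoints, the intervals $(0,a_i)$ and
$(T-b_i,T)$. Except at finitely many $t$, the conditional density
\eqref{e:step} thus equals $\bigl(R(Hg(t))+R(Hh(t))\bigr)/H$. By
Fubini's theorem, $\tau_{\BX,T}$ has on $(0,T)$ the density
$$
\frac1H\,E\bigl(R(Hg(t))+R(Hh(t))\bigr)=g(t)+h(t)=f(t)\,,
$$
as required.
\end{proof}

The construction gives somewhat more than the theorem asks for.

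\begin{corollary}
If $f$ has properties {\rm (a)} and {\rm (b)} and $\int_0^Tf<1$, then
for every $H$ satisfying \eqref{e:H} the process in Theorem \ref{t:main}
can be chosen to have piecewise linear paths of period $H$, with slopes
$\pm1$.
\end{corollary}

\end{document}
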